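\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[A short uniqueness proof for the polyharmonic operator]{A short proof of uniqueness for the perturbed polyharmonic operator with coefficients in Sobolev spaces of non-positive order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Assylbekov's theorem that the coefficients of $(-\Delta)^m+A\cdot D+q$, $2\le m<n$, are determined by the Dirichlet-to-Neumann map of a smooth bounded open set in $\R^n$, when $A\in W^{1-\frac m2,\frac{2n}m}$ and $q\in W^{-\frac m2+\delta,\frac{2n}m}$. The argument also covers the endpoint $\delta=0$. Complex geometric optics solutions are obtained by dividing Fourier coefficients by the symbol of the operator, and only affine amplitudes are needed. No Carleman estimate is used.
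\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded open subset of $\R^n$, $n\ge3$, with $C^\infty$ boundary, and let $m$ be an integer with $2\le m<n$. This note concerns the recovery of the lower order terms of
$$
\mathcal L_{A,q}=(-\Delta)^m+A\cdot D+q,\qquad D=-i\nabla,
$$
from boundary measurements. We write $W^{t,p}$ for the Bessel potential space on $\R^n$, with norm $\|(1-\Delta)^{t/2}u\|_{L^p}$, and $H^t=W^{t,2}$. All dualities $\la\cdot,\cdot\ra$ and dot products are bilinear. We fix
$$
s=\frac m2,\qquad p=\frac{2n}{m}=\frac ns,
$$
so that $1\le s<n/2$. A pair $(A,q)$ will be called \emph{admissible} if $A\in W^{1-s,p}(\R^n,\C^n)$, $q\in W^{-s,p}(\R^n,\C)$, and both are supported in $\overline\Omega$.
\medskip

The perturbation $A\cdot D+q$ is understood through the form
$$
V_{A,q}(u,v)=\la A,v\,Du\ra+\la q,uv\ra .
$$
For $u,v\in H^m(\Omega)$ it is evaluated on arbitrary extensions to $H^m(\R^n)$. Put
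$$
E_{A,q}(u,v)=\sum_{|\alpha|=m}\frac{m!}{\alpha!}\int_\Omega\p^\alpha u\,\p^\alpha v\,dx+V_{A,q}(u,v),
$$
and define $\mathcal L_{A,q}u\in H^{-m}(\Omega)$ by $\la\mathcal L_{A,q}u,\phi\ra=E_{A,q}(u,\phi)$, $\phi\in H^m_0(\Omega)$. Let $\gamma u=(\p_\nu^ju|_{\p\Omega})_{j=0}^{m-1}$ be the Dirichlet trace. When $0$ is not in the spectrum of $\mathcal L_{A,q}:H^m_0(\Omega)\to H^{-m}(\Omega)$, each $f\in\prod_{j=0}^{m-1}H^{m-j-1/2}(\p\Omega)$ is the trace of exactly one solution $u_f\in H^m(\Omega)$ of $\mathcal L_{A,q}u_f=0$. The Dirichlet-to-Neumann map is then given by
\begin{equation}\label{DN}
\la\mathcal N_{A,q}f,\gamma v\ra=E_{A,q}(u_f,v),\qquad v\in H^m(\Omega).
\end{equation}
These are the definitions of \cite{A}, written bilinearly. They are justified in Appendix~\ref{app}.
\medskip

For $m=1$ a gauge invariance prevents the recovery of $A$; see Sun \cite{Sun}. Krupchyk, Lassas and Uhlmann \cite{KLU} found that there is no such obstruction for $m\ge2$, and recovered a Lipschitz $A$ together with a bounded $q$. Assylbekov \cite{A} proved uniqueness for admissible pairs satisfying the further condition $q\in W^{-s+\delta,p}$ for some $0<\delta<1/2$. As the acknowledgements of that paper explain, $\delta$ was introduced to repair the recovery of $q$ in an earlier version. Assylbekov and Iyer \cite{AI} removed the restriction $m<n$, with the same method and again with $\delta>0$.
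\medskip

Our purpose is to give a simpler proof of the theorem of \cite{A}. The proof has no use for $\delta$, so we state the result without it. Since $W^{-s+\delta,p}\subset W^{-s,p}$, the following contains \cite[Theorem~1.1]{A}.

\begin{Theorem}\label{main}
Let $\Omega\subset\R^n$ be bounded and open with $C^\infty$ boundary, and let $m$ be an integer with $2\le m<n$. For $j=1,2$, let
$$
A_j\in W^{-\frac{m-2}2,\frac{2n}m}(\R^n,\C^n),\qquad q_j\in W^{-\frac m2,\frac{2n}m}(\R^n,\C)
$$
be supported in $\overline\Omega$, and assume that $0$ is not in the spectrum of $\mathcal L_{A_j,q_j}$. Then $\mathcal N_{A_1,q_1}=\mathcal N_{A_2,q_2}$ implies $A_1=A_2$ and $q_1=q_2$.
\end{Theorem}

Like the earlier proofs, ours inserts the complex geometric optics solutions of Sylvester and Uhlmann \cite{SU} into an integral identity. In \cite{A,AI} the solutions come from a convexified Carleman estimate of Salo and Tzou \cite{ST}, the Hahn--Banach theorem and a transport equation. To recover $A$, the proof in \cite{A} then enlarges the domain, applies the Poincar\'e lemma for currents and solves a $\overline\p$-equation. None of these steps occurs here, and $m=2$ needs no separate treatment. We use three observations instead.
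\begin{enumerate}
\item On a shifted lattice, the symbol of the conjugated Laplacian has modulus at least $c(|\zeta|+|k|)$. Division by its $m$-th power gains exactly what the perturbation loses, so a Neumann series produces the solutions.
\item A harmonic exponential times an affine function is exactly biharmonic. With these amplitudes, $A$ is recovered by differentiating $\widehat A$ once.
\item The remainders are bounded in $H^s$ and tend to zero in $L^2$. Their weak convergence is enough to recover $q$, which is why $\delta$ disappears.
\end{enumerate}
Apart from standard facts on Sobolev spaces, the only result we quote is the fractional Leibniz rule.
\medskip

The individual devices have precedents. The shifted lattice is due to H\"ahner \cite{Ha}, who used it for the Laplacian. Product estimates in Sobolev spaces were applied to rough potentials by Brown and Torres \cite{BT} and in \cite{A}. Splitting a critical coefficient into a smooth part and a small part, and playing a bounded norm of the remainder against a decaying one, are familiar from work on unbounded potentials and rough conductivities \cite{DKS,KU,HT}. The idea of detecting the gradient part of $A$ with a non-constant amplitude is from \cite{KLU}. Our use of it is a Fourier version of the fact that a vector field is determined by its first two momentum ray transforms \cite{Sh}; see \cite{BKS,SS,BFG} for polynomial amplitudes and higher moments in polyharmonic problems. What we contribute is the reduction of the theorem to these devices, together with the case $\delta=0$, for which we know of no earlier complete proof.
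\medskip

The closest construction of solutions is that of Brown and Gauthier \cite{BG}, corrected and extended by Brown, Faraco and Gauthier \cite{BFG}. They also use a contraction, in the spaces of Haberman and Tataru \cite{HT}, and by averaging they reach coefficients with fewer derivatives than ours. They assume $A\in W^{1-t,\rho}$ with the strict inequality $1/\rho<(m-t)/n$. The space $W^{1-s,p}$ lies on the borderline of this condition, so their results do not include the theorem of \cite{A}.
\medskip

We construct the solutions in Section~\ref{CGO} and prove Theorem~\ref{main} in Section~\ref{Proof}. Appendix~\ref{app} contains the routine facts about the direct problem.

\section{Fourier series and complex geometric optics solutions}\label{CGO}

We begin with the product estimate that gives a meaning to $V_{A,q}$. It is a case of \cite[Section~4.4.4]{RS}, and we derive it from the fractional Leibniz rule of Kato and Ponce, in the form given in \cite[Theorem~1]{GO}. If $t>0$ and the exponents $\rho,\rho_1,\dots,\rho_4\in(1,\infty)$ satisfy $1/\rho=1/\rho_1+1/\rho_2=1/\rho_3+1/\rho_4$, then for Schwartz functions $u,v$,
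\begin{equation}\label{KP}
\|uv\|_{W^{t,\rho}}\le C\big(\|u\|_{W^{t,\rho_1}}\|v\|_{L^{\rho_2}}+\|u\|_{L^{\rho_3}}\|v\|_{W^{t,\rho_4}}\big).
\end{equation}
For $t=0$ this is H\"older's inequality.

\begin{Proposition}\label{product}
Let $1/p'=1-1/p$. For $0\le t\le s$ we have
$$
\|uv\|_{W^{t,p'}}\le C\|u\|_{H^t}\|v\|_{H^s}.
$$
\end{Proposition}

\begin{proof}
For $0\le\theta\le s<n/2$ set $1/\rho(\theta)=1/2-\theta/n$. Then $1/\rho(\theta)+1/\rho(s-\theta)=1/p'$, and $H^{t'+\theta}\subset W^{t',\rho(\theta)}$ for all $t'$ by Sobolev embedding. Apply \eqref{KP} with $(\rho_1,\rho_2,\rho_3,\rho_4)=(\rho(0),\rho(s),\rho(t),\rho(s-t))$, and conclude by density.
\end{proof}

Write $M=\|A\|_{W^{1-s,p}}+\|q\|_{W^{-s,p}}$. Taking $t=s-1$ and $t=s$ gives, by duality,
\begin{equation}\label{bounds}
|\la A,uv\ra|\le CM\|u\|_{H^{s-1}}\|v\|_{H^s},\qquad |V_{A,q}(u,v)|\le CM\|u\|_{H^s}\|v\|_{H^s}.
\end{equation}
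Identities between these forms can therefore be checked on test functions. In particular, the product rule gives
\begin{equation}\label{transpose}
V_{A,q}(v,u)=V_{-A,\,q-D\cdot A}(u,v),
\end{equation}
and $(-A,q-D\cdot A)$ is admissible whenever $(A,q)$ is.
\medskip

Let $\zeta\in\C^n$ satisfy $\zeta\cdot\zeta=0$ and $\tau:=|\zeta|\ge1$. Define
$$
P_\zeta=e^{-ix\cdot\zeta}(-\Delta)e^{ix\cdot\zeta}=-\Delta+2\zeta\cdot D,\qquad V^\zeta_{A,q}(u,v)=V_{A,q}(u,v)+\zeta\cdot\la A,uv\ra .
$$
For compactly supported $u,v\in H^s$ we have $V^\zeta_{A,q}(u,v)=V_{A,q}(e^{ix\cdot\zeta}u,e^{-ix\cdot\zeta}v)$. Let $X_\tau$ be the space $H^s$ with the norm $\|u\|_{X_\tau}=\|(\tau+|D|)^su\|_{L^2}$, and let $X_\tau^*$ be $H^{-s}$ with the dual norm. By Plancherel's theorem,
\begin{equation}\label{scale}
\|u\|_{H^t}\le\tau^{t-s}\|u\|_{X_\tau},\qquad 0\le t\le s.
\end{equation}
From now on, constants are independent of $\zeta$ unless we indicate otherwise.

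\begin{Proposition}\label{perturbation}
Let $A\in W^{1-s,p}$ and $q\in W^{-s,p}$. For $u,v\in H^s$,
\begin{align}
|V^\zeta_{A,q}(u,v)|&\le CM\min\big\{\|u\|_{X_\tau}\|v\|_{H^s},\ \|u\|_{H^s}\|v\|_{X_\tau}\big\},\label{mixed}\\
|V^\zeta_{A,q}(u,v)|&\le\varepsilon(\tau)\|u\|_{X_\tau}\|v\|_{X_\tau},\label{small}
\end{align}
where $C=C(n,m)$, and $\varepsilon(\tau)$, which depends on $A$ and $q$, tends to $0$ as $\tau\to\infty$.
\end{Proposition}

\begin{proof}
By \eqref{scale}, both $\|u\|_{H^s}$ and $\tau\|u\|_{H^{s-1}}$ are at most $\|u\|_{X_\tau}$. Since $\la A,uv\ra$ is symmetric in $u$ and $v$, \eqref{mixed} follows from \eqref{bounds}.

Given $\epsilon>0$, choose $A^\sharp,q^\sharp\in C_0^\infty(\R^n)$ with $\|A-A^\sharp\|_{W^{1-s,p}}+\|q-q^\sharp\|_{W^{-s,p}}\le\epsilon$. The Cauchy--Schwarz inequality and \eqref{scale} give
$$
|V^\zeta_{A^\sharp,q^\sharp}(u,v)|\le C_\epsilon\big(\|u\|_{H^1}+\tau\|u\|_{L^2}\big)\|v\|_{L^2}\le2C_\epsilon\tau^{1-m}\|u\|_{X_\tau}\|v\|_{X_\tau}.
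$$
Applying \eqref{mixed} to $(A-A^\sharp,q-q^\sharp)$, we see that the best constant in \eqref{small} is at most $C\epsilon+2C_\epsilon\tau^{1-m}$. Since $m\ge2$ and $\epsilon$ is arbitrary, it tends to $0$.
\end{proof}

Next we invert $P_\zeta^m$ on H\"ahner's lattice. Fix $R$ with $\overline\Omega\subset\{|x|<R\}$, and a radial function $\chi\in C_0^\infty(\{|x|<R\})$ equal to $1$ near $\overline\Omega$.

\begin{Proposition}\label{green}
There is a linear map $G_\zeta:H^{-s}\to H^m$, whose values are supported in $\{|x|\le R\}$, such that
$$
P_\zeta^mG_\zeta f=f\quad\text{in }\Omega,\qquad\|G_\zeta f\|_{X_\tau}\le C\|f\|_{X_\tau^*}.
$$
\end{Proposition}

\begin{proof}
Since $\chi$ and the norms are invariant under rotations, we may assume that $\Im\zeta$ is parallel to the $x_1$-axis. Its length is $\tau/\sqrt2$, because $\zeta\cdot\zeta=0$. The functions
$$
e_k(x)=(2R)^{-n/2}e^{ik\cdot x},\qquad k\in\Lambda:=\frac\pi R\Big(\Z^n+\big(\tfrac12,0,\dots,0\big)\Big),
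$$
form an orthonormal basis of $L^2((-R,R)^n)$, and $\Lambda=-\Lambda$. We have $P_\zeta e_k=\sigma(k)e_k$ with $\sigma(k)=|k|^2+2\zeta\cdot k$. On $\Lambda$,
\begin{equation}\label{two}
|\Im\sigma(k)|=\sqrt2\,\tau|k_1|\ge\frac{\pi\tau}{\sqrt2R},\qquad\text{and}\qquad|\sigma(k)|\ge\frac{|k|^2}2\quad\text{if }|k|\ge4\tau .
\end{equation}
Using the first bound for $|k|\le4\tau$ and the second otherwise, we obtain
\begin{equation}\label{symbol}
|\sigma(k)|\ge c(\tau+|k|),\qquad k\in\Lambda .
\end{equation}

For a sequence $w=(w_k)_{k\in\Lambda}$ let $Tw=\chi\sum_kw_ke_k$. Then
\begin{equation}\label{T}
\|Tw\|_{H^t}\le C_t\|(1+|k|)^tw_k\|_{\ell^2},\qquad t\ge0,
\end{equation}
by the product rule and Parseval's identity for integer $t$, and by interpolation in general. The cases $t=0$ and $t=s$ give $\|Tw\|_{X_\tau}\le C\|(\tau+|k|)^sw_k\|_{\ell^2}$. For $f\in H^{-s}$ put $f_k=\la f,\chi e_{-k}\ra$. Since $\sum_kf_{-k}w_k=\la f,Tw\ra$, duality gives $\|(\tau+|k|)^{-s}f_k\|_{\ell^2}\le C\|f\|_{X_\tau^*}$. Now define
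$$
G_\zeta f=\chi\sum_{k\in\Lambda}\frac{f_k}{\sigma(k)^m}\,e_k .
$$
By \eqref{symbol} and $m=2s$,
$$
\|G_\zeta f\|_{X_\tau}\le C\|(\tau+|k|)^{s-m}f_k\|_{\ell^2}\le C\|f\|_{X_\tau^*}.
$$
For fixed $\zeta$, \eqref{two} shows that $|\sigma(k)|\ge c_\zeta(1+|k|)^2$, so $G_\zeta f\in H^{2m-s}\subset H^m$ by \eqref{T}.

Finally, let $\phi\in C_0^\infty(\Omega)$. Its coefficients $\phi_k=\int\phi\,e_{-k}\,dx$ decrease rapidly and $T(\phi_k)=\chi\phi=\phi$. As $\chi=1$ in $\Omega$, we get $\la P_\zeta^mG_\zeta f,\phi\ra=\sum_kf_k\phi_{-k}=\la f,\phi\ra$.
\end{proof}

The last two propositions give the solutions we need.

\begin{Proposition}\label{solutions}
Let $(A,q)$ be admissible, and let $\zeta\cdot\zeta=0$ with $\tau=|\zeta|$ sufficiently large. Suppose that $a\in C_0^\infty(\R^n)$ satisfies $\Delta^m(e^{ix\cdot\zeta}a)=0$ in $\Omega$. Then $\mathcal L_{A,q}u=0$ has a solution in $\Omega$ of the form
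$$
u=e^{ix\cdot\zeta}(a+r),\qquad\|r\|_{X_\tau}\le C\|a\|_{H^s},
$$
where $r\in H^m(\R^n)$ has compact support.
\end{Proposition}

\begin{proof}
For $w\in H^s$ regard $V^\zeta_{A,q}(w,\cdot)$ as an element of $H^{-s}$, and set $Kw=G_\zeta\big(V^\zeta_{A,q}(w,\cdot)\big)$. By Proposition~\ref{green} and \eqref{small}, $K$ has norm at most $1/2$ on $X_\tau$ when $\tau$ is large. By Proposition~\ref{green} and \eqref{mixed}, $\|Ka\|_{X_\tau}\le C\|a\|_{H^s}$. Hence $r=-(I+K)^{-1}Ka$ satisfies the stated bound.

Since $r=-K(a+r)$ lies in the range of $G_\zeta$, it belongs to $H^m$, has compact support, and satisfies $P_\zeta^mr=-V^\zeta_{A,q}(a+r,\cdot)$ in $\Omega$. Also $P_\zeta^ma=0$ in $\Omega$. Thus, for $\phi\in C_0^\infty(\Omega)$,
\[
\la\mathcal L_{A,q}u,e^{-ix\cdot\zeta}\phi\ra=\la P_\zeta^m(a+r),\phi\ra+V^\zeta_{A,q}(a+r,\phi)=0.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{Proof}

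Assume the hypotheses of Theorem~\ref{main}, and put $A=A_1-A_2$ and $q=q_1-q_2$. We start from the usual identity of Alessandrini type \cite{Al}.

\begin{Proposition}\label{identity}
If $u,v\in H^m(\Omega)$ solve $\mathcal L_{A_1,q_1}u=0$ and $\mathcal L_{-A_2,\,q_2-D\cdot A_2}v=0$, then $V_{A,q}(u,v)=0$.
\end{Proposition}

\begin{proof}
Let $w$ solve $\mathcal L_{A_2,q_2}w=0$ with $\gamma w=\gamma u$. By \eqref{transpose}, the equation for $v$ says that $E_{A_2,q_2}(\phi,v)=0$ for all $\phi\in H_0^m(\Omega)$, in particular for $\phi=w-u$. Together with \eqref{DN} and the equality of the Dirichlet-to-Neumann maps, this gives
\[
E_{A_1,q_1}(u,v)=E_{A_2,q_2}(w,v)=E_{A_2,q_2}(u,v).\qedhere
\]
\end{proof}

Fix $\xi\in\R^n\setminus\{0\}$ and a unit vector $\mu\perp\xi$. Since $n\ge3$, there is a unit vector $\eta$ orthogonal to both. For $\lambda\to\infty$ let
$$
\zeta=-\frac\xi2+\lambda\mu+i\sqrt{\lambda^2+\frac{|\xi|^2}4}\;\eta .
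$$
Then $\zeta\cdot\zeta=(\zeta+\xi)\cdot(\zeta+\xi)=0$, $\tau=|\zeta|\to\infty$, and $\zeta/\lambda\to\mu+i\eta$. Let $\ell$ be an affine function, and take the amplitudes
$$
a=\chi\ell,\qquad b=\chi e^{-ix\cdot\xi},
$$
which do not depend on $\lambda$. In $\Omega$, the function $e^{-ix\cdot\zeta}b$ is harmonic, and so is $\Delta(e^{ix\cdot\zeta}a)=2i(\zeta\cdot\nabla\ell)e^{ix\cdot\zeta}$. As $m\ge2$, Proposition~\ref{solutions} applies to $(\zeta,a)$ and to $(-\zeta,b)$. It yields solutions
$$
u=e^{ix\cdot\zeta}(a+r_1),\qquad v=e^{-ix\cdot\zeta}(b+r_2),\qquad\|r_1\|_{X_\tau}+\|r_2\|_{X_\tau}\le C,
$$
of the two equations in Proposition~\ref{identity}. Therefore $V^\zeta_{A,q}(a+r_1,b+r_2)=0$. The term $V^\zeta_{A,q}(r_1,r_2)$ tends to zero by \eqref{small}. Writing $\widehat f(\xi)=\la f,e^{-ix\cdot\xi}\ra$ for the Fourier transform of a compactly supported distribution, which is a smooth function, we arrive at
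\begin{equation}\label{key}
\zeta\cdot\widehat{\ell A}(\xi)+V_{A,q}(a,b)=-V^\zeta_{A,q}(r_1,b)-V^\zeta_{A,q}(a,r_2)+o(1).
\end{equation}
\medskip

We first show that $A=0$. The right-hand side of \eqref{key} is bounded, by \eqref{mixed}, and $V_{A,q}(a,b)$ does not depend on $\lambda$. Dividing by $\lambda$ and passing to the limit gives $(\mu+i\eta)\cdot\widehat{\ell A}(\xi)=0$. The same holds with $-\eta$ in place of $\eta$, so
\begin{equation}\label{moments}
\mu\cdot\widehat{\ell A}(\xi)=0\qquad\text{for all }\xi\ne0,\ \mu\perp\xi\text{ and affine }\ell .
\end{equation}
With $\ell=1$ this says that $\widehat A(\xi)=g(\xi)\xi$, where $g(\xi)=\xi\cdot\widehat A(\xi)/|\xi|^2$ is smooth for $\xi\ne0$. With $\ell(x)=\mu\cdot x$ and $|\mu|=1$ we have $\widehat{\ell A}=i(\mu\cdot\nabla_\xi)\widehat A$, so \eqref{moments} becomes
$$
0=\mu\cdot\big(g(\xi)\mu+(\mu\cdot\nabla g(\xi))\,\xi\big)=g(\xi).
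$$
Thus $\widehat A$ vanishes away from the origin, hence everywhere, and $A_1=A_2$.
\medskip

It remains to show that $q=0$. With $A=0$ and $\ell=1$, \eqref{key} reads
$$
\widehat q(\xi)=-\la q,r_1b\ra-\la q,ar_2\ra+o(1).
$$
By \eqref{scale}, $\|r_j\|_{H^s}\le C$ and $\|r_j\|_{L^2}\le C\tau^{-s}$, so $r_j\to0$ weakly in $H^s$. By \eqref{bounds}, the maps $r\mapsto\la q,rb\ra$ and $r\mapsto\la q,ar\ra$ are bounded linear functionals on $H^s$, and they do not depend on $\lambda$. Letting $\lambda\to\infty$ gives $\widehat q(\xi)=0$ for every $\xi\ne0$. Hence $q_1=q_2$, and Theorem~\ref{main} is proved. \qed

\appendix
\section{Well-posedness and the Dirichlet-to-Neumann map}\label{app}

We check that the definitions in the introduction make sense for every admissible pair $(A,q)$. We use the standard facts that $H^m(\Omega)$ has a bounded extension operator, that $\gamma$ is bounded onto $\prod_{j=0}^{m-1}H^{m-j-1/2}(\p\Omega)$, and that its kernel $H^m_0(\Omega)$ is the closure of $C_0^\infty(\Omega)$; see \cite[Chapter~3]{Mc}.

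If $u\in H^m(\R^n)$ vanishes in $\Omega$, then it is a limit in $H^m$ of functions in $C_0^\infty(\R^n\setminus\overline\Omega)$, because $\p\Omega$ is smooth \cite[Theorem~3.29]{Mc}. Since $A$ and $q$ are supported in $\overline\Omega$, \eqref{bounds} gives $V_{A,q}(u,v)=V_{A,q}(v,u)=0$ for all $v\in H^m(\R^n)$. So $V_{A,q}$, and with it $E_{A,q}$, is a well-defined bounded form on $H^m(\Omega)$.

By \eqref{bounds} and the compactness of $H^m_0(\Omega)\subset H^s(\R^n)$, the operator $\mathcal L_{A,q}$ is a compact perturbation of the isomorphism $(-\Delta)^m:H_0^m(\Omega)\to H^{-m}(\Omega)$. It is therefore invertible exactly when $0$ is not an eigenvalue. In that case, if $w\in H^m(\Omega)$ has trace $f$, the unique solution with trace $f$ is
$$
u_f=w-\big(\mathcal L_{A,q}|_{H_0^m(\Omega)}\big)^{-1}\mathcal L_{A,q}w .
$$
Since $E_{A,q}(u_f,\cdot)$ vanishes on $H_0^m(\Omega)$, the right-hand side of \eqref{DN} depends on $v$ only through $\gamma v$. Thus \eqref{DN} defines a bounded operator from $\prod_{j=0}^{m-1}H^{m-j-1/2}(\p\Omega)$ to its dual.

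\end{document}
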